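\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.4cm,right=3.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Leq}{\preccurlyeq}
\newcommand{\Def}[1]{\emph{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Left}{\mathrm{L}}
\newcommand{\Right}{\mathrm{R}}
\newcommand{\Mag}{\mathsf{M}}
\newcommand{\Top}{\hat{1}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\nar}{\mathrm{nar}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}

\title[The smallest diagonal of the associahedra]
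{Synchronized Tamari intervals\\ and the smallest diagonal of the associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tamari intervals; cubic coordinates; associahedra; diagonals; $A_\infty$-algebras; calibrations.}

\begin{document}

\begin{abstract}
A tensor product of $A_\infty$-algebras is given by a diagonal of the associahedra, and there are infinitely many diagonals. One of them, the magical formula, has one term for each synchronized cubic coordinate. We show that this formula is optimal among all diagonals in two senses, each of which characterizes it up to mirror symmetry. Over any field and in any arity, every diagonal uses at least a Catalan number of trees in each tensor factor, and equality in one arity forces the magical formula up to this arity. Over the integers, every other diagonal is strictly longer in the first arity where it departs from the magical formula and from its mirror image.
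\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Tamari intervals, which are pairs of binary trees comparable for the rotation order, enter homotopical algebra through the tensor product of $A_\infty$-algebras. The composite operations of arity $n+1$ of such an algebra are indexed by the planar trees with $n+1$ leaves, that is, by the faces of the associahedron $K_n$ of dimension $n-1$~\cite{Sta63}. To turn the tensor product of two $A_\infty$-algebras $A$ and $B$ into a third one, each operation of $A \otimes B$ is written as a linear combination of terms $F \otimes G$, where the tree $F$ is evaluated in $A$ and the tree $G$ in $B$. A system of such formulas, valid for all $A$ and $B$, is a diagonal of the associahedra. The first explicit one is due to Saneblidze and Umble~\cite{SU04}. The constructions of Markl and Shnider~\cite{MS06}, of Loday~\cite{Lod11}, and of Masuda, Thomas, Tonks, and Vallette~\cite{MTTV21} lead to the same answer~\cite{SU22}, known as the magical formula. Its terms are the pairs of faces of complementary dimensions which are comparable for the Tamari order. They correspond to the synchronized Tamari intervals, so that their number in arity $n+1$ is~\cite{FPR17,BCP23}
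\begin{equation*}
\syn(n) := \frac{2\,(3n)!}{(n+1)!\,(2n+1)!}.
\end{equation*}
Combe~\cite{Com23} encoded Tamari intervals by cubic coordinates. She showed that the synchronized intervals index the cells of the resulting cubic realization, and she pointed out the resemblance between this realization and the diagonal.
\smallbreak

The magical formula is only one solution of a very underdetermined system, since an arbitrary boundary can be added in each arity. Other diagonals are in use~\cite{AT13,LOT20}, and homotopy theory does not distinguish between them~\cite{MS06}. It is thus natural to ask whether the tensor product needs Tamari intervals at all, or whether a better choice gives a smaller formula. The closest results that we know concern the diagonals produced by the Fulton--Sturmfels method from a fixed polytopal realization. Those of Loday's operahedra which respect the Tamari order are classified in~\cite[Theorem~7.3]{DLPS23}, and they give the magical formula on the associahedra. For simplices, Medina-Mardones~\cite{Med18} characterized the cup-$i$ products by axioms which include a minimality condition. We know of no earlier lower bound or extremal characterization which applies to arbitrary diagonals of the associahedra.
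\smallbreak

We prove in this paper that the magical formula is the solution of two extremal problems, in whose statements neither a realization nor the Tamari order appears.
\smallbreak

The first problem is to evaluate as few trees as possible. We show that, over any field, the formula of arity $n+1$ of any diagonal involves at least
\begin{equation*}
\cat(n) := \frac{1}{n+1}\binom{2n}{n}
\end{equation*}
distinct trees in each tensor factor. The magical formula attains both bounds. Conversely, a diagonal which attains them in a single arity coincides, in this arity and in all smaller ones, with the magical formula or with its mirror image (Theorem~\ref{thm:trees}).
\smallbreak

The second problem is to write as few terms as possible. The length of a formula with integer coefficients is its number of terms, counted with multiplicities. We show that if a diagonal has length at most $\syn(m)$ in arity $m+1$ for all $m \leq n$, then it coincides in these arities with the magical formula or with its mirror image (Theorem~\ref{thm:length}). Hence, choosing a shortest solution in one arity after the other produces the cells of the cubic realization. This second result compares two diagonals in the first arity where they differ. We leave open whether a diagonal which is longer in this arity can become shorter in a later one.
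\smallbreak

The paper has three sections.
\smallbreak

The first section recalls what we need about trees, cubic coordinates, and diagonals, and writes the magical formula in terms of synchronized intervals.
\smallbreak

The second section solves the first problem. The lower bound comes from a pairing which does not depend on the diagonal. It is modeled on the product of Minkowski weights of Fulton and Sturmfels~\cite{FS97}, for the toric variety of Loday's associahedron~\cite{DSV19}. The case of equality then uses the relations between different arities.
\smallbreak

The third section solves the second problem. We build a cocycle which takes its values in $\{-1,0,1\}$ and which counts the terms of the magical formula. This is a discrete instance of the calibration method of Harvey and Lawson~\cite{HL82}. A volume argument of the same nature was used for the rotation distance by Sleator, Tarjan, and Thurston~\cite{STT88}.

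\subsubsection*{General notations and conventions}
We write $[a,b]$ for the set of integers $i$ with $a \leq i \leq b$, and $[n]$ for $[1,n]$. The ground field $\K$ is arbitrary unless it is specified. The support of a linear combination of basis elements is the set of those having a non-zero coefficient.

\section{Preliminaries}

This section fixes the notations for the faces of the associahedra and for their chains, and recalls the magical formula. Its content is essentially known.

\subsection{Brackets and binary trees}

Let $n \geq 1$. A \Def{planar tree} of \Def{size} $n$ is a rooted plane tree with $n+1$ leaves, numbered from $0$ to $n$, in which every node has at least two children. A node other than the root is recorded by the interval $[a,b]$, where $a-1$ and $b$ are its leftmost and rightmost leaves. The intervals so obtained are the \Def{brackets}, namely the non-empty intervals strictly contained in $[n]$. We call $a$ and $b$ the \Def{left end} and the \Def{right end} of $e = [a,b]$, and we set $|e| := b-a+1$. Two brackets are \Def{compatible} if they are nested or if their union is not an interval.
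\smallbreak

Planar trees are thus identified with the sets of pairwise compatible brackets. They are the \Def{faces} of the associahedron $K_n$. The face $F$ has dimension $n-1-\#F$, the empty set is the whole polytope, and the vertices are the binary trees. A facet of $F$ is obtained by adding one bracket. This bracket \Def{splits} a node of $F$, by grouping at least two consecutive children of this node, but not all of them.
\smallbreak

For $e \in F$, let $F|_e$ be the subtree rooted at $e$, and let $F/e$ be the tree obtained by replacing this subtree by a leaf. Their sizes are $|e|$ and $n-|e|$. We write $\circ_e$ for the grafting which recovers $F$ from $F/e$ and $F|_e$.
\smallbreak

Let $T$ be a binary tree whose nodes are numbered from $1$ to $n$ in the infix order. Each bracket of $T$ is then the set of nodes of a subtree. Let $u_i(T)$ and $v_i(T)$ be the sizes of the right and left subtrees of the node $i$. The words $u(T)$ and $v(T)$ are the Tamari diagram and the dual Tamari diagram of $T$, and each of them determines $T$~\cite[Section~2.1]{Com23}. The sets of \Def{left brackets} and of \Def{right brackets} of $T$ are
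\begin{equation}
\Left(T) := \{[j-v_j(T),\,j-1] : v_j(T) > 0\}, \qquad
\Right(T) := \{[i+1,\,i+u_i(T)] : u_i(T) > 0\}.
\end{equation}
We give the \Def{color} $i$ to a left bracket $[a,i]$ and to a right bracket $[i+1,b]$. Each color $i \in [n-1]$ occurs exactly once in $T$, on the largest subtree having $i$ as its leftmost or rightmost leaf. The set $P(T)$ of the colors of the left brackets encodes the canopy of $T$. The number of binary trees with $k$ left brackets is the Narayana number
\begin{equation}
\nar(n,k) := \frac{1}{n}\binom{n}{k}\binom{n}{k+1}.
\end{equation}
The faces $\Left(T)$ are called \Def{left faces}, and the faces $\Right(T)$ are called \Def{right faces}.

\begin{Lemma}\label{lem:right}
For a face $G$, the following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $G$ is a right face,
\item the left ends of the brackets of $G$ are distinct and different from $1$,
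\item no node of $G$ is the first child of its parent.
\end{enumerate}
The symmetric statement holds for left faces, right ends, $n$, and last children.
\end{Lemma}

\begin{proof}
The formula for $\Right(T)$ shows that (i) implies (ii). A first child has the same leftmost leaf as its parent, so (ii) implies (iii). Assume (iii), and replace each node of $G$ by a left comb. In the resulting binary tree $T$, the new brackets are left brackets and the old ones are right brackets. Thus $G = \Right(T)$.
\end{proof}

\subsection{Tamari intervals and cubic coordinates}\label{subsec:tamari}

Suppose that the node $i$ is the left child of the node $j$ in a binary tree, and let $[a,b]$ be the set of nodes of the subtree rooted at $j$. The \Def{right rotation} of the edge $(i,j)$ replaces the left bracket $[a,j-1]$ by the right bracket $[i+1,b]$. There are two cases.
\begin{itemize}
\item If $j = i+1$, then the other brackets keep their sides, and $i$ is removed from $P$.
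\item If $j > i+1$, then the right bracket $[i+1,j-1]$ becomes a left bracket, the other brackets keep their sides, and $P$ does not change.
\end{itemize}
Right rotations are the covering relations $\lessdot$ of the \Def{Tamari order} $\Leq$, whose maximum is the right comb $\Top_n$. By the description above, $S \Leq T$ implies $P(S) \supseteq P(T)$, and also $u_i(S) \leq u_i(T)$ and $v_i(S) \geq v_i(T)$ for all $i$.
\smallbreak

Each face has a maximal and a minimal vertex, obtained by replacing its nodes by right combs and by left combs respectively. One has $\max F = S$ if and only if $\Left(S) \subseteq F \subseteq S$, and $\min G = T$ if and only if $\Right(T) \subseteq G \subseteq T$.
\smallbreak

A \Def{Tamari interval} is a pair $(S,T)$ with $S \Leq T$. Its \Def{cubic coordinate}~\cite{Com23} has the entries $u_i(S) - v_{i+1}(T)$ for $i \in [n-1]$. The interval is \Def{synchronized} if $P(S) = P(T)$. This means that no entry is zero, and $P(S)$ is then the set of positions of the negative entries. There are $\syn(n)$ synchronized intervals of size $n$~\cite{FPR17}, and they are in bijection with the cell-wings of the cubic realization~\cite[Section~3.3]{Com23}.

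\begin{Lemma}\label{lem:disjoint}
If $(S,T)$ is synchronized, then $\Left(S)$ and $\Right(T)$ have no common bracket.
\end{Lemma}

\begin{proof}
Suppose that $[a,b]$ belongs to both. Then $a-1$ is a color outside $P(T) = P(S)$, so $S$ has a right bracket with left end $a$. It is the largest bracket of $S$ with this left end, hence it strictly contains the left bracket $[a,b]$. This gives $u_{a-1}(S) > u_{a-1}(T)$, which contradicts $S \Leq T$.
\end{proof}

\subsection{Chains and diagonals}

We use the description of the cellular chains given in~\cite[Section~3]{MS06}. Let $E_n$ be the exterior algebra on the brackets, modulo the products of incompatible brackets. A non-zero monomial is an oriented face. Graded by the dimension of the faces, $E_n$ is the cellular chain complex of $K_n$, and the differential $\partial$ is the left multiplication by the sum of all brackets. Since faces are polytopes, a cycle of positive dimension supported in a face is the boundary of a chain supported in this face. The same holds in $K_n \times K_n$.
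\smallbreak

The \Def{augmentation} $\varepsilon : E_n \to \K$ satisfies $\varepsilon \partial = 0$, vanishes on the faces of positive dimension, and takes the values $\pm 1$ on the oriented vertices. We fix an orientation of every face, in such a way that $\varepsilon(T) = 1$ for every binary tree $T$.
\smallbreak

The complexes $E_n$ form the non-symmetric operad $\mathcal{A}$ of $A_\infty$-algebras. It is free on the top cells $\emptyset \in E_n$, which are the operations of arity $n+1$. The compositions $\circ_e$ are chain maps, and they act on faces by grafting, up to a sign. There is no sign for binary trees.
\smallbreak

A \Def{diagonal} is a morphism of differential graded operads $\Delta : \mathcal{A} \to \mathcal{A} \otimes \mathcal{A}$ sending the binary operation to its tensor square. It is determined by the images $\Delta_n \in E_n \otimes E_n$ of the top cells. These chains have dimension $n-1$ and satisfy
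\begin{equation}\label{eq:diagonal}
\Delta_1 = \emptyset \otimes \emptyset, \qquad
\partial \Delta_n = \sum_{e} \pm\, \Delta_{n-|e|} \circ_e \Delta_{|e|}.
\end{equation}
Two diagonals \Def{agree up to size $n$} if they have the same $\Delta_m$ for all $m \leq n$. The passage to the opposite algebra reflects the trees, up to signs. Conjugating a diagonal by this symmetry gives its \Def{mirror}.
\smallbreak

The \Def{terms} of $\Delta_n$ are the tensors $F \otimes G$ in its support. The faces $F$ and $G$ occurring in them are its \Def{first trees} and its \Def{second trees}. We write
\begin{equation}
\Delta_n = \sum_F F \otimes \Delta_n[F].
\end{equation}
The \Def{row} $\Delta_n[F]$ is a chain of dimension $\#F$. For $0 \leq k \leq n-1$, the \Def{layer} $k$ of $\Delta_n$ is the part of this sum where $\#F = k$. Reading the coefficient of $F$ in~\eqref{eq:diagonal} gives
\begin{equation}\label{eq:row}
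\partial \Delta_n[F] = \sum_{e \in F} \Bigl( \pm\, \Delta_n[F \setminus \{e\}] \pm \Delta_{n-|e|}[F/e] \circ_e \Delta_{|e|}[F|_e] \Bigr),
\end{equation}
where the signs depend only on $n$, $F$, and $e$. The row $\mu_n := \Delta_n[\emptyset]$ is a linear combination of binary trees. It has dimension $0$, so it creates no Koszul sign, and for $F = \{e\}$ one obtains
\begin{equation}\label{eq:row1}
\partial \Delta_n[\{e\}] = \pm \bigl( \mu_n - \mu_{n-|e|} \circ_e \mu_{|e|} \bigr).
\end{equation}
By induction, $\varepsilon(\mu_n) = 1$ for all $n$.

\begin{Lemma}\label{lem:rowcycle}
Let $k \geq 1$. If two diagonals have the same layers $0, \dots, k-1$ in all sizes $m \leq n$, then in these sizes their rows of the layer $k$ differ by cycles.
\end{Lemma}

\begin{proof}
For $\#F = k$, the right-hand side of~\eqref{eq:row} involves only the layers $0, \dots, k-1$.
\end{proof}

For instance, let $S$ and $T$ be the left and right combs of size $2$. For any $\alpha \in \K$, the chain
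\begin{equation}
\Delta_2 = \emptyset \otimes \bigl(\alpha T + (1-\alpha) S\bigr) + \bigl(\alpha S + (1-\alpha) T\bigr) \otimes \emptyset
\end{equation}
satisfies~\eqref{eq:diagonal}. In each larger size, the right-hand side of~\eqref{eq:diagonal} is a cycle of positive dimension, and any chain bounded by it is an admissible choice for $\Delta_n$.

\subsection{The magical diagonal}

The following result is due to Saneblidze and Umble, and in this form to Markl and Shnider~\cite{SU04,MS06}. See also~\cite[Theorem~2]{MTTV21} and~\cite{SU22}.

\begin{Theorem}\label{thm:magical}
There is a diagonal $\Mag$, defined over the integers, such that $\Mag_n$ is the sum, with coefficients $\pm 1$, of the tensors $F \otimes G$ satisfying $\dim F + \dim G = n-1$ and $\max F \Leq \min G$.
\end{Theorem}

We call $\Mag$ the \Def{magical diagonal}. A layer of a diagonal is \Def{magical} if it is equal to the corresponding layer of $\Mag$. The next reformulation is implicit in~\cite{BCP23}.

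\begin{Proposition}\label{prop:sync}
One has $\Mag_n = \sum \pm\, \Left(S) \otimes \Right(T)$, where the sum is over the synchronized intervals $(S,T)$ of size $n$.
\end{Proposition}

\begin{proof}
Let $S := \max F$ and $T := \min G$, with $S \Leq T$. Then
\begin{equation}
\#F + \#G \geq \#\Left(S) + \#\Right(T) = \#P(S) + (n-1) - \#P(T) \geq n-1.
\end{equation}
The condition on the dimensions says that $\#F + \#G = n-1$. It holds exactly when $F = \Left(S)$, $G = \Right(T)$, and $P(S) = P(T)$.
\end{proof}

Therefore, the layer $k$ of $\Mag_n$ has one term for each synchronized cubic coordinate with $k$ negative entries. It has $\nar(n,k)$ first trees and $\nar(n,k)$ second trees, and $\Mag_n[\emptyset] = \Top_n$.

\section{Trees of a diagonal}

The goal of this section is to show that no diagonal has fewer first trees or fewer second trees than $\Mag$, and to determine the case of equality. We begin with a family of cocycles which detect the right faces.

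\subsection{Completions and cycles}

A face $C$ \Def{completes} a face $H$ if they are disjoint and their union is a binary tree. The value $\varepsilon(HC)$ is $\pm 1$ in this case, and $0$ otherwise. Since $(\partial z)C = \partial(zC)$, the linear form $z \mapsto \varepsilon(zC)$ vanishes on boundaries, hence on all cycles of positive dimension. For a binary tree $T$, we set
\begin{equation}
\beta_T(z) := \varepsilon\bigl(z\,\Left(T)\bigr).
\end{equation}

\begin{Lemma}\label{lem:completion}
The following properties hold.
\begin{enumerate}[label=(\roman*)]
\item\label{it:unique} Two completions of a face which have the same multiset of right ends are equal, and likewise for left ends.
\item\label{it:dual} The face $\Left(T)$ completes $\Right(T')$ if and only if $T = T'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the postfix notation of a binary tree, the leaf $b$ is followed by one operation symbol for each node whose rightmost leaf is $b$. A binary tree is thus determined by the multiset of right ends of its brackets. This fact and its mirror give~\ref{it:unique}.
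\smallbreak

Suppose that $U = \Left(T) \sqcup \Right(T')$ is a binary tree. Say that a bracket is misplaced if it belongs to $\Left(T) \cap \Right(U)$ or to $\Right(T') \cap \Left(U)$. Assume that there is one, and let $e = [a,b]$ be a longest one. By symmetry, we can suppose that $e \in \Left(T) \cap \Right(U)$. Since $b < n$, the largest bracket of $U$ with right end $b$ is a left bracket of $U$. It strictly contains $e$, so it is not misplaced, and it belongs to $\Left(T)$. Then two brackets of $\Left(T)$ have the same right end, which is impossible. Hence $\Left(T) = \Left(U)$ and $\Right(T') = \Right(U)$, so that $T = U = T'$.
\end{proof}

In particular, for two binary trees $S$ and $T$ with the same number of left brackets,
\begin{equation}\label{eq:zeta}
\beta_T\bigl(\Mag_n[\Left(S)]\bigr) =
\begin{cases}
\pm 1 & \text{if } S \Leq T,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

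\begin{Lemma}\label{lem:oneface}
Let $z$ be a cycle of positive dimension. If at most one face in the support of $z$ is not a right face, then $z = 0$.
\end{Lemma}

\begin{proof}
The defect of a face is its number of nodes which are first children. By Lemma~\ref{lem:right}, the right faces are those of defect $0$. Splitting a node increases the defect by at most one, and grouping the first two children increases it by exactly one.
\smallbreak

Suppose that $H$ is the only face of positive defect in the support of $z$. As $H$ has a node with at least three children, it has a facet of defect at least $2$. This facet is not a facet of a right face, so it occurs in $\partial z$, which is absurd. Thus $z$ is supported on right faces. By Lemma~\ref{lem:completion}\ref{it:dual}, the coefficient of $\Right(T)$ in $z$ is $\pm\beta_T(z) = 0$.
\end{proof}

\subsection{Weights and lower bound}\label{subsec:weights}

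Let $V$ be the vector space with basis $\bx_1, \dots, \bx_{n-1}$, and set $\bx_0 := 0$ and $\bx_n := 0$. Any map $\theta$ from the brackets to $V$ extends to a linear map $E_n \to \bigwedge V$, which sends a non-zero monomial $e_1 \cdots e_k$ to $\theta(e_1) \wedge \dots \wedge \theta(e_k)$. We identify $\bigwedge^{n-1} V$ with $\K$ by means of $\bx_1 \wedge \dots \wedge \bx_{n-1}$. In this subsection we take
\begin{equation}
\theta([a,b]) := \bx_b - \bx_{a-1}.
\end{equation}
The brackets of a binary tree are sent to a basis of $V$. Indeed, join the leftmost and rightmost leaves of each node by an edge. By induction, this gives a spanning tree on the leaves, and the edge coming from the root is $\{0,n\}$.
\smallbreak

A \Def{weight} of degree $k$ is a function $w$ on the faces with $k$ brackets, such that the linear map $F \mapsto w(F)\,\theta(F)$ vanishes on boundaries. These are the Minkowski weights of~\cite{FS97}.
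\smallbreak

To build weights, we use a theorem of Kind and Kleinschmidt~\cite{KK79}, see~\cite[Chapter~III, Lemma~2.4 and Theorem~2.5]{Sta96}. Consider a pure shellable simplicial complex, and a map $\theta$ from its vertices to a vector space which sends each maximal simplex to a basis. Let $Q$ be the quotient of the Stanley--Reisner ring, with variables $X_e$, by the coordinates of $\sum_e X_e\,\theta(e)$. The theorem states that the monomials of the restriction faces of any shelling form a basis of $Q$. Here the restriction face of a maximal simplex $U$ is the set of all $e \in U$ such that $U \setminus \{e\}$ lies in an earlier maximal simplex.

\begin{Lemma}\label{lem:weights}
Every function on the left faces with $k$ brackets extends to a weight of degree $k$. The same is true for right faces.
\end{Lemma}

\begin{proof}
We apply the theorem to the complex of compatible brackets. The linear extensions of the Tamari order and of its opposite are shellings~\cite[Lemma~4.5]{CPS19}. Their restriction faces are respectively the right faces and the left faces. So the given function is the restriction of a function $w(F) := \varphi(X_F)$, where $\varphi$ is a linear form on $Q$ and $X_F := \prod_{e \in F} X_e$.
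\smallbreak

Let $H$ be a face with $k-1$ brackets. We have $\sum_e X_e X_H \otimes \theta(e) = 0$ in $Q \otimes V$. Apply $\varphi$ and take the exterior product with $\theta(H)$. The summands with $e \in H$ disappear, and there remains
\begin{equation}
\sum_{e} w(H \cup \{e\})\; \theta(e) \wedge \theta(H) = 0,
\end{equation}
where $e$ runs over the brackets which can be added to $H$. This is the required vanishing on $\partial H$.
\end{proof}

\begin{Theorem}\label{thm:narayana}
For any diagonal $\Delta$, any $n \geq 1$, and any $0 \leq k \leq n-1$, the layer $k$ of $\Delta_n$ has at least $\nar(n,k)$ first trees and at least $\nar(n,k)$ second trees.
\end{Theorem}

\begin{proof}
Let $w$ and $w'$ be weights of degrees $k$ and $n-1-k$. We define a linear form on $E_n \otimes E_n$ by
\begin{equation}\label{eq:pairing}
\Phi_{w,w'}(F \otimes G) := w(F)\,w'(G)\; \theta(F) \wedge \theta(G)
\end{equation}
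if $\#F = k$ and $\#G = n-1-k$, and by $0$ otherwise. It vanishes on boundaries. It also vanishes on $F \otimes G$ as soon as $F$ and $G$ have a common bracket.
\smallbreak

For any face $H$, the chain $\Delta(H)$ is a composite along the tree $H$, so it is supported in $H \times H$. Thus $\Delta$ and $\Mag$ are two augmentation-preserving chain maps carried by the acyclic carrier $H \mapsto H \times H$. By the acyclic carrier theorem~\cite[\S 13]{Mun84}, they are related by a chain homotopy $\eta$ with the same carrier. On the top cell, this gives
\begin{equation}
\Delta_n - \Mag_n = \partial \eta(\emptyset) + \eta(\partial \emptyset).
\end{equation}
The two factors of each term of $\eta(\partial \emptyset)$ have a common bracket. Hence $\Phi_{w,w'}(\Delta_n) = \Phi_{w,w'}(\Mag_n)$.
\smallbreak

Let $S$ and $T$ run over the binary trees with $k$ left brackets. By Lemma~\ref{lem:weights}, there is a weight $w_S$ equal to $1$ on $\Left(S)$ and to $0$ on the other left faces. Likewise, there is a weight $w'_T$ equal to $1$ on $\Right(T)$ and to $0$ on the other right faces. By Proposition~\ref{prop:sync}, the value $\Phi_{w_S,w'_T}(\Mag_n)$ is zero unless $S \Leq T$, and it is $\pm\theta(T) \neq 0$ for $S = T$. The matrix of the values $\Phi_{w_S,w'_T}(\Delta_n)$ is therefore invertible, of size $\nar(n,k)$.
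\smallbreak

By~\eqref{eq:pairing}, this matrix is a product of three matrices. The middle one has its rows indexed by the first trees of the layer $k$ of $\Delta_n$, and its columns indexed by the second trees. Its rank is at least $\nar(n,k)$, which gives both inequalities.
\end{proof}

\subsection{Case of equality}

By Theorem~\ref{thm:narayana}, if $\Delta_n$ has exactly $\cat(n)$ first trees, then its layer $k$ has exactly $\nar(n,k)$ first trees for every $k$. The same holds for second trees. We use this to identify the layers one after the other.

\begin{Lemma}\label{lem:combs}
Let $n \geq 2$. If $\Delta_n$ has $\cat(n)$ first trees, then $\mu_1, \dots, \mu_n$ are all right combs or all left combs.
\end{Lemma}

\begin{proof}
There are $\binom{n+1}{2} - 1$ brackets, and $\nar(n,1) = \binom{n}{2}$. So $\Delta_n[\{e\}] = 0$ for exactly $n-1$ brackets $e$. By~\eqref{eq:row1}, each of them satisfies $\mu_n = \mu_{n-|e|} \circ_e \mu_{|e|}$. Every tree in the support of $\mu_n$ then contains these $n-1$ brackets. As $\varepsilon(\mu_m) = 1$ for all $m$, we deduce that $\mu_n$ is a single binary tree $U$, and that
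\begin{equation}
\mu_{|e|} = U|_e \quad \text{and} \quad \mu_{n-|e|} = U/e \qquad \text{for all } e \in U.
\end{equation}

Suppose that both children of some node of $U$ are nodes. Each of the two corresponding subtrees contains a bracket $e$ with $|e| = 1$. The two trees $U/e$ are different, since the left subtree of our node does not have the same size in them. But both are equal to $\mu_{n-1}$, a contradiction. The nodes of $U$ thus form a path, described by a word $s_1 \dots s_{n-1}$ of left and right steps. Removing the first node and removing the last node both give $\mu_{n-1}$, so $s_2 \dots s_{n-1} = s_1 \dots s_{n-2}$. Hence $U$ is a comb, and its subtrees are the $\mu_m$.
\end{proof}

\begin{Lemma}\label{lem:top}
Let $1 \leq k \leq n-1$. Suppose that $\Delta_n$ has $\cat(n)$ second trees, and that the layers $0, \dots, k-1$ of $\Delta_m$ are magical for all $m \leq n$. Then the layer $k$ of $\Delta_n$ is magical.
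\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:rowcycle}, the chain $\Delta_n[F] - \Mag_n[F]$ is a cycle when $\#F = k$. Thus~\eqref{eq:zeta} also holds for the rows $\Delta_n[\Left(S)]$ of the layer $k$, and these $\nar(n,k)$ rows are linearly independent. They lie in the span of the $\nar(n,k)$ second trees of this layer, so they form a basis of this span.
\smallbreak

Consequently, each second tree $H$ of the layer $k$ is the sum of a cycle and of a combination of right faces. By Lemma~\ref{lem:oneface} this cycle is zero, and $H$ is a right face. All the cycles $\Delta_n[F] - \Mag_n[F]$ are then supported on right faces, and they vanish by the same lemma.
\end{proof}

\begin{Lemma}\label{lem:descent}
Let $1 \leq k \leq n-2$. Suppose that $\Delta_n$ has $\cat(n)$ first trees, that the layers $0, \dots, k-1$ of $\Delta_m$ are magical for all $m \leq n$, and that the layer $k$ of $\Delta_n$ is magical. Then the layer $k$ of $\Delta_m$ is magical for all $m < n$.
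\end{Lemma}

\begin{proof}
Set $z_m[F] := \Delta_m[F] - \Mag_m[F]$. For $\#F = k$ and $m \leq n$, this is a cycle by Lemma~\ref{lem:rowcycle}. Now let $F$ be a face of $K_n$ with $k+1$ brackets. Subtracting the equations~\eqref{eq:row} for $\Delta$ and for $\Mag$, we get
\begin{equation}\label{eq:descent}
\partial z_n[F] = \sum_{e \in F} \pm\, y_e, \qquad
y_e :=
\begin{cases}
z_{n-|e|}[F/e] \circ_e \Top_{|e|} & \text{if } F|_e = \emptyset,\\
\Top_{n-|e|} \circ_e z_{|e|}[F|_e] & \text{if } F/e = \emptyset,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Each $y_e$ is a cycle of dimension $k \geq 1$ in the facet $\{e\}$, so it is a boundary in this facet. Hence $z_n[F]$ is the sum of a cycle and of a combination of faces which each contain a bracket of $F$.
\smallbreak

If $F = \Left(S)$, then $\beta_S$ vanishes on both summands, and~\eqref{eq:zeta} gives $\beta_S(\Delta_n[F]) = \pm 1$. So the $\nar(n,k+1)$ left faces are first trees of the layer $k+1$, and there are no others. Therefore, if $F$ is not a left face, then $z_n[F] = 0$ and the sum in~\eqref{eq:descent} is zero.
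\smallbreak

The \Def{depth} of a face of $K_m$ is the largest $j \geq 0$ such that it contains the $j$ brackets $[2,m], \dots, [j+1,m]$. Assume that the lemma is false. Choose $m < n$, a face $F'$ with $k$ brackets, and a face $G'$ in the support of $z_m[F']$, so that the depth $j$ of $G'$ is as large as possible. Let $e := [n-m+1,n]$, and consider the faces
\begin{equation}
F := \emptyset \circ_e F' \qquad \text{and} \qquad G := \Top_{n-m} \circ_e G'
\end{equation}
of $K_n$. The face $F$ contains a bracket with right end $n$, so it is not a left face. The face $G$ occurs in $y_e$, so it must also occur in $y_f$ for another bracket $f$ of $F$. Since $f \subsetneq e$, we have $F/f \neq \emptyset$. Thus $G = G'' \circ_f \Top_{|f|}$, with $G''$ in the support of $z_{n-|f|}[F/f]$.
\smallbreak

The face $G$ contains the brackets $[i,n]$ for $2 \leq i \leq n-m+j+1$, and all its other brackets lie strictly inside the smallest of these. The subtree of $G$ rooted at any of these brackets $[i,n]$ has dimension $k \geq 1$, while $G|_f$ is a binary tree. So $f$ is one of the other brackets, and the depth of $G'' = G/f$ is at least $n-m+j > j$. This contradicts the choice of $G'$.
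\end{proof}

\begin{Theorem}\label{thm:trees}
Let $\Delta$ be a diagonal over any field, and let $n \geq 1$. Then $\Delta_n$ has at least $\cat(n)$ first trees and at least $\cat(n)$ second trees. Both bounds are attained if and only if $\Delta$ agrees up to size $n$ with $\Mag$ or with its mirror.
\end{Theorem}

\begin{proof}
The bounds follow from Theorem~\ref{thm:narayana}, and $\Mag$ and its mirror attain them by Proposition~\ref{prop:sync}. Conversely, suppose that $\Delta_n$ attains them, with $n \geq 2$. By Lemma~\ref{lem:combs}, after replacing $\Delta$ by its mirror if necessary, the layer $0$ of $\Delta_m$ is magical for all $m \leq n$.
\smallbreak

Suppose that the layers $0, \dots, k-1$ are magical in these sizes, where $1 \leq k \leq n-1$. The layer $k$ is magical in size $n$ by Lemma~\ref{lem:top}. If $k \leq n-2$, it is magical in the smaller sizes by Lemma~\ref{lem:descent}. If $k = n-1$, the smaller sizes have no layer $k$. The result follows by induction on $k$.
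\end{proof}

In particular, the number of terms of every tensor product formula grows exponentially with the arity.

\section{Length of a diagonal}

A diagonal is \Def{integral} if $\K = \Q$ and all its coefficients are integers. The \Def{length} of a rational chain is the sum of the absolute values of its coefficients, so that $\Mag_n$ has length $\syn(n)$. In this section we show that $\Mag$ is the shortest integral diagonal. We first compute its signs, then we bound the length of each layer, and finally we study the case of equality. The field is $\Q$ in the first two subsections.

\subsection{Signs of the magical diagonal}

For a binary tree $T$, let $\bl_T$ and $\br_T$ be the products in $E_n$ of its left brackets and of its right brackets, each taken by increasing colors. For $P \subseteq [n-1]$, let $\sigma_P$ be the sign of the permutation which lists $P$ and then its complement, both in increasing order. The product of all the brackets of $T$ by increasing colors is then $\sigma_{P(T)}\,\bl_T \br_T$.

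\begin{Lemma}\label{lem:samesign}
If $(S,T)$ is synchronized, then $\varepsilon(\bl_S \br_S) = \varepsilon(\bl_T \br_T)$.
\end{Lemma}

\begin{proof}
All the trees between $S$ and $T$ have the same set $P$. So we can suppose that $T$ is obtained from $S$ by the rotation of an edge $(i,j)$ with $j > i+1$. We keep the notations of Section~\ref{subsec:tamari}, and we start from the product of the brackets of $S$ by increasing colors. Replacing the factor $[a,j-1]$ by $[i+1,b]$ changes the sign of the augmentation, because $\varepsilon$ vanishes on the boundary of the edge $S \cap T$. Exchanging the factors $[i+1,b]$ and $[i+1,j-1]$ changes the sign again, and it gives the product of the brackets of $T$ by increasing colors.
\end{proof}

\begin{Proposition}\label{prop:signs}
Up to a sign depending only on $n$ and $k$, the layer $k$ of $\Mag_n$ is
\begin{equation}
\sum \sigma_{P(S)}\; \bl_S \otimes \br_T,
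\end{equation}
where the sum is over the synchronized intervals $(S,T)$ with $\#P(S) = k$.
\end{Proposition}

\begin{proof}
We regard $E_n \otimes E_n$ as an algebra with anticommuting generators $e := e \otimes 1$ and $\bar{e} := (-1)^{n-1}\, 1 \otimes e$. Since $\dim F = n-1-\#F$, the differential is the left multiplication by $\sum_e (e + \bar{e})$. For $e = [a,b]$, we give the color $b$ to $e$ and the color $a-1$ to $\bar{e}$.
\smallbreak

For a synchronized interval $(S,T)$, the generators $e$ for $e \in \Left(S)$ and $\bar{e}$ for $e \in \Right(T)$ carry each color of $[n-1]$ exactly once. Let $g_{S,T}$ be their product by increasing colors. It is equal to $\sigma_{P(S)}\,\bl_S \otimes \br_T$, up to a sign depending only on $n$ and $\#P(S)$. We write $\Mag_n = \sum s(S,T)\,g_{S,T}$, and we have to show that $s$ is constant.
\smallbreak

Suppose that $g_{S',T'}$ is obtained from $g_{S,T}$ by replacing one generator $h$ by another generator $h'$ of the same color. Suppose also that the monomial $h' g_{S,T} = -h\,g_{S',T'}$ is non-zero, and that its two tensor factors have no common bracket. By~\eqref{eq:diagonal}, this monomial does not occur in $\partial \Mag_n$. It occurs in the boundaries of exactly two terms of $\Mag_n$, because removing any generator other than $h$ and $h'$ leaves a repeated color. Hence $s(S,T) = s(S',T')$. By Section~\ref{subsec:tamari}, this applies in the three following situations.
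\begin{enumerate}[label=(\arabic*)]
\item We have $S \lessdot S' \Leq T = T'$, and these trees have the same set $P$. The monomial is $\pm (\Left(S) \cup \Left(S')) \otimes \Right(T)$. Its first factor is a face since it is contained in $S$, and there is no common bracket by Lemma~\ref{lem:disjoint}.
\item We have $S = S' \Leq T \lessdot T'$, and these trees have the same set $P$. This case is symmetric to the previous one.
\item We have $S = T \lessdot T' = S'$, with $P(T) \neq P(T')$. The monomial is $\pm\Left(T) \otimes \Right(T')$. There is no common bracket, since $\Right(T')$ consists of $\Right(T)$ and of one bracket outside $T$.
\end{enumerate}
Situation (1) connects any synchronized interval $(S,T)$ to $(T,T)$. If $T \lessdot T'$, then $(T,T)$ and $(T',T')$ are connected either by (3), or by (2) followed by (1). Since the rotation graph is connected, $s$ is constant.
\end{proof}

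\subsection{A calibration}

The entry $i$ of the cubic coordinate of $(S,T)$ is read on the brackets of $S$ with left end $i+1$ and on the brackets of $T$ with right end $i$. We now keep only these ends, and we forget the lengths of the brackets. With the notations of Section~\ref{subsec:weights}, let
\begin{equation}
\lambda([a,b]) := \bx_{a-1} \qquad \text{and} \qquad \rho([a,b]) := \bx_b.
\end{equation}
For a face $H$ of dimension $r$, we define two elements of $\bigwedge^r V$ by
\begin{equation}
\omega_\lambda(H) := \sum_C \varepsilon(HC)\,\lambda(C), \qquad
\omega_\rho(H) := \sum_C \varepsilon(HC)\,\rho(C),
\end{equation}
where $C$ runs over the faces with $r$ brackets. The summands do not depend on the orientation of $C$. The linear maps $\omega_\lambda$ and $\omega_\rho$ vanish on boundaries.
\smallbreak

We call \Def{root} any vector $\bx_i - \bx_j$ with $0 \leq i,j \leq n$. A root has at most one coordinate $1$ and at most one coordinate $-1$, and the others are zero. It is classical that all the minors of a matrix with such columns belong to $\{-1,0,1\}$.

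\begin{Lemma}\label{lem:roots}
For any face $H$, each of $\omega_\lambda(H)$ and $\omega_\rho(H)$ is zero or, up to a sign, an exterior product of roots.
\end{Lemma}

\begin{proof}
By symmetry we consider only $\omega_\lambda$, and we can assume that $r := \dim H$ is positive. For a node of $H$ with $q+2$ children, let $l_0, \dots, l_q$ be the leftmost leaves of its first $q+1$ children. If a bracket $e$ splits this node, then $\lambda(e)$ is one of the vectors $\bx_{l_j}$. We attach to this node the $q$ roots $\bx_{l_j} - \bx_{l_0}$ for $j \in [q]$. Altogether we obtain $r$ roots. Let $W$ be their span, and let $\pi$ be their exterior product.
\smallbreak

Let $\varphi$ be a linear form on $V$ which vanishes on $W$. Then $\varphi(\lambda(e))$ depends only on the node of $H$ split by $e$. The contraction of $\omega_\lambda(H)$ by $\varphi$ is
\begin{equation}
\sum_{C'} \Bigl( \sum_e \varphi(\lambda(e))\; \varepsilon(H e\, C') \Bigr) \lambda(C'),
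\end{equation}
where $C'$ runs over the faces with $r-1$ brackets. If $HC' \neq 0$, then $H \cup C'$ is an edge of $K_n$, and exactly two brackets $e$ contribute to the inner sum. They split the same node of $H$, and their values $\varepsilon(He\,C')$ are opposite. So the contraction is zero for every such $\varphi$.
\smallbreak

It follows that $\omega_\lambda(H)$ belongs to $\bigwedge^r W$, so it is a multiple of $\pi$. The coordinates of $\pi$ are in $\{-1,0,1\}$. So are those of $\omega_\lambda(H)$, because by Lemma~\ref{lem:completion}\ref{it:unique} at most one completion of $H$ contributes to each of them. Therefore, $\omega_\lambda(H)$ is $0$ or $\pm\pi$.
\end{proof}

\begin{Theorem}\label{thm:calibration}
Let $n \geq 2$, and let $\Delta$ be a diagonal over $\Q$ which agrees with $\Mag$ up to size $n-1$. Then each layer of $\Delta_n$ is at least as long as the corresponding layer of $\Mag_n$.
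\end{Theorem}

\begin{proof}
We fix $k$, and we define a linear form $\Omega_k$ on $E_n \otimes E_n$ by
\begin{equation}
\Omega_k(F \otimes G) := \omega_\lambda(F) \wedge \omega_\rho(G)
\end{equation}
if $\dim F = n-1-k$ and $\dim G = k$, and by $0$ otherwise. By Lemma~\ref{lem:roots}, each of these values is zero or, up to a sign, a determinant of roots. It thus belongs to $\{-1,0,1\}$, and the length of the layer $k$ of $\Delta_n$ is at least $|\Omega_k(\Delta_n)|$. By~\eqref{eq:diagonal}, the chain $\Delta_n - \Mag_n$ is a cycle of positive dimension, hence a boundary. As $\Omega_k$ vanishes on boundaries, $\Omega_k(\Delta_n) = \Omega_k(\Mag_n)$.
\smallbreak

Let $(S,T)$ be a synchronized interval with $P(S) = P(T) = P$ and $\#P = k$. By Lemma~\ref{lem:right}, we have $\lambda(C) \neq 0$ only if $C$ is a right face, and $\rho(C) \neq 0$ only if $C$ is a left face. Lemma~\ref{lem:completion}\ref{it:dual} then gives
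\begin{equation}
\omega_\lambda(\bl_S) = \varepsilon(\bl_S \br_S)\,\lambda(\br_S), \qquad
\omega_\rho(\br_T) = \varepsilon(\br_T \bl_T)\,\rho(\bl_T).
\end{equation}
Set $\tau := (-1)^{k(n-1-k)}$. By Lemma~\ref{lem:samesign}, the product of the two augmentations is $\tau$. Moreover, $\lambda(\br_S)$ and $\rho(\bl_T)$ are the increasing products of the $\bx_i$ for $i \notin P$ and for $i \in P$ respectively, so that $\lambda(\br_S) \wedge \rho(\bl_T) = \tau\,\sigma_P$. We obtain
\begin{equation}
\Omega_k\bigl(\sigma_P\; \bl_S \otimes \br_T\bigr) = 1.
\end{equation}
By Proposition~\ref{prop:signs}, $|\Omega_k(\Mag_n)|$ is the number of terms of the layer $k$ of $\Mag_n$.
\end{proof}

For instance, for $n = 3$, the brackets $[1,1]$, $[1,2]$, $[2,2]$, $[2,3]$, $[3,3]$ are the edges of the pentagon in cyclic order. Up to a common sign, $\omega_\lambda$ and $\omega_\rho$ send them respectively to
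\begin{equation}
(-\bx_2,\ \bx_1,\ \bx_1,\ \bx_2 - \bx_1,\ -\bx_1) \qquad \text{and} \qquad
(\bx_2,\ \bx_2 - \bx_1,\ -\bx_2,\ -\bx_2,\ \bx_1).
\end{equation}
The layer $1$ of $\Mag_3$ is, up to a sign,
\begin{equation}
[1,1] \otimes [3,3] - [1,2] \otimes [2,2] - [1,2] \otimes [2,3] - [2,2] \otimes [2,3],
\end{equation}
and $\Omega_1$ takes the value $4$ on this chain.

\subsection{The shortest diagonal}

The next two results hold over any field.

\begin{Lemma}\label{lem:minority}
Let $z$ be a non-zero cycle of dimension $k \geq 1$, and let $P \subseteq [n-1]$ with $\#P = k$. Then strictly less than half of the faces in the support of $z$ are of the form $\Right(T)$ with $P(T) = P$.
\end{Lemma}

\begin{proof}
Let $\mathcal{T}$ be the set of binary trees $T$ such that $P(T) = P$ and $\Right(T)$ is in the support of $z$. We can assume that it is not empty. For $T \in \mathcal{T}$, the equality $\beta_T(z) = 0$ shows that the support contains a face $H_T \neq \Right(T)$ completed by $\Left(T)$. By Lemma~\ref{lem:completion}, the faces $H_T$ are distinct and none of them is a right face. It remains to find one more face.
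\smallbreak

Fix $p \in P$, and choose $T \in \mathcal{T}$ whose left bracket $[a,p]$ of color $p$ is as short as possible. The rotation which removes $[a,p]$ creates a bracket $f = [i+1,b]$ with $a \leq i \leq p < b$, and $\Right(T) \cup \{f\}$ is a facet of $\Right(T)$. Since $\partial z = 0$, it is also a facet of another face $H$ in the support of $z$, and then $f \in H$.
\smallbreak

Any bracket $[a',p]$ compatible with $f$ is contained in $f$, so it is shorter than $[a,p]$. By the choice of $T$, no face $\Left(T')$ with $T' \in \mathcal{T}$ completes $H$. Thus $H$ differs from $\Right(T')$ and from $H_{T'}$ for all $T' \in \mathcal{T}$, and the support of $z$ has at least $2\,\#\mathcal{T} + 1$ elements.
\end{proof}

\begin{Proposition}\label{prop:layers}
Let $n \geq 3$, and let $\Delta$ be a diagonal which agrees with $\Mag$ up to size $n-1$. If each layer of $\Delta_n$ has at most as many terms as the corresponding layer of $\Mag_n$, then $\Delta_n = \Mag_n$.
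\end{Proposition}

\begin{proof}
The layer $0$ has at most one term and $\varepsilon(\mu_n) = 1$, so $\mu_n$ is a binary tree $U$. Let us show that $U = \Top_n$. For a bracket $e = [a,b]$, set $U_e := \Top_{n-|e|} \circ_e \Top_{|e|}$. If $b = n$, then $U_e = \Top_n$, whose brackets are the $[i,n]$ for $2 \leq i \leq n$. If $b < n$, then
\begin{equation}\label{eq:Ue}
U_e = \{[i,b] : a \leq i \leq b\} \cup \{[i,n] : 2 \leq i \leq a \text{ or } b+2 \leq i \leq n\}.
\end{equation}
By~\eqref{eq:row1}, the support of $\Delta_n[\{e\}]$ contains a path from $U$ to $U_e$, and each edge of this path changes one bracket. So the number of terms of the layer $1$ of $\Delta_n$ is at least
\begin{equation}
d(U) := \sum_e \#(U \setminus U_e) = \sum_{f \in U} (N - p_f),
\end{equation}
where $N$ is the number of brackets, and $p_f$ is the number of brackets $e$ such that $f \in U_e$.
\smallbreak

The layer $1$ of $\Mag_n$ has at most $d(\Top_n)$ terms. Indeed, the row of $e = [a,b]$ is zero if $b = n$. Otherwise, its terms come from trees $T$ whose only left bracket is some $[a',b]$ with $a \leq a' \leq b$, and there are $b-a+1 = \#(\Top_n \setminus U_e)$ such trees.
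\smallbreak

By~\eqref{eq:Ue}, a bracket $f = [i,b]$ with $b < n$ satisfies $p_f = i \leq n-1$. On the other hand, a bracket $f = [i,n]$ satisfies $p_f \geq n$. Indeed, it belongs to $U_e$ for the $n-1$ brackets $e$ with right end $n$, and also for $e = [1,1]$ if $i \geq 3$, or for $e = [2,2]$ if $i = 2$. Hence $d(U) > d(\Top_n)$ whenever $U \neq \Top_n$. The hypothesis thus forces $U = \Top_n$, and the layer $0$ is magical.
\smallbreak

Now let $k \geq 1$, and suppose that the layers $0, \dots, k-1$ of $\Delta_n$ are magical. For $\#F = k$, Lemma~\ref{lem:rowcycle} gives $\Delta_n[F] = \Mag_n[F] + z$ for some cycle $z$. The row $\Mag_n[F]$ is supported on faces $\Right(T)$ which all have the same set $P(T)$. If $z \neq 0$, then by Lemma~\ref{lem:minority} adding $z$ creates more terms than it cancels. So no row loses terms, and every row which changes gains some. By the hypothesis, the layer $k$ is magical, and we conclude by induction.
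\end{proof}

\begin{Theorem}\label{thm:length}
Let $\Delta$ be an integral diagonal, and let $n \geq 1$. If $\Delta_m$ has length at most $\syn(m)$ for all $m \leq n$, then $\Delta$ agrees up to size $n$ with $\Mag$ or with its mirror. Equivalently, if $n$ is the smallest size up to which $\Delta$ agrees with neither of them, then the length of $\Delta_n$ is strictly greater than $\syn(n)$.
\end{Theorem}

\begin{proof}
There is nothing to prove for $n = 1$. The two layers of $\Delta_2$ are non-zero by Theorem~\ref{thm:narayana}, and $\syn(2) = 2$. So $\mu_2$ is a single binary tree. After replacing $\Delta$ by its mirror if necessary, $\mu_2 = \Top_2$. The segment $K_2$ has no non-zero cycle of dimension $1$, so Lemma~\ref{lem:rowcycle} gives $\Delta_2 = \Mag_2$.
\smallbreak

Let $3 \leq m \leq n$, and suppose that $\Delta$ agrees with $\Mag$ up to size $m-1$. By Theorem~\ref{thm:calibration} and the hypothesis, each layer of $\Delta_m$ has the same length as the corresponding layer of $\Mag_m$. Since the coefficients are integers, it has at most as many terms. Proposition~\ref{prop:layers} then gives $\Delta_m = \Mag_m$.
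\end{proof}

For instance, the successive minimal lengths in the sizes $1$ to $7$ are
\begin{equation}
1,\ 2,\ 6,\ 22,\ 91,\ 408,\ 1938,
\end{equation}
and only the two directions of the Tamari order achieve them. Without any hypothesis on the smaller sizes, Theorem~\ref{thm:trees} gives the lower bound $\cat(n)$ for the length of an integral $\Delta_n$. We do not know whether it can be replaced by $\syn(n)$ in this generality.

\end{document}
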